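# On the Complexity of Planar Minimum-Cost Flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a network with capacities, costs and supplies, a basic question is how quickly a cheapest flow can be found in parallel. For planar networks, the task is known to be in NC when all numbers are polynomially bounded [18]. In this paper, we settle the general case, with numbers written in binary: planar minimum-cost flow is P-complete, already for networks of treewidth three. We also give an NC algorithm for treewidth two, so the bound of three is exact unless NC = P. The algorithm comes from treating a network with a hole as a context, as is done for temporal operators in path checking [2]. Series-parallel contexts have short descriptions, whereas a Wheatstone bridge plays the part of exclusive or. The reduction further implies that optimal transport between weighted point sets in the plane is P-complete.

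## 1 Introduction

Few problems in combinatorial optimisation are as basic as the *minimum-cost flow problem*: route given supplies through a capacitated network as cheaply as possible. It contains shortest paths, maximum flow and optimal transport as special cases. Its planar instances, which include road networks and pixel grids, have received particular attention [4,16].

On general graphs, even maximum flow is P-complete [8]. Structure helps a great deal, however. With arbitrary capacities, maximum flow is in NC on planar graphs [12] and on graphs of bounded treewidth [10]. Miller and Naor [16] showed how to meet prescribed supplies in a planar network in NC, and the minimum-cost version remained a long-standing question. Sankowski [18] answered it positively when capacities, costs and supplies are all polynomially bounded. To the best of our knowledge, neither an NC algorithm nor P-hardness was known for numbers in binary, on planar graphs or on graphs of bounded treewidth.

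In this paper, we show that the problem is P-complete even when both restrictions are imposed at once.

We also give an NC algorithm for treewidth two, borrowing its strategy from the work of Bundala and Ouaknine [2] on temporal-logic path checking, which builds on [15]. There, a formula is cut into one-hole contexts. If compositions of contexts keep short descriptions, tree contraction gives an NC algorithm. Conversely, a circuit can be stored in the blocks of one word and evaluated by a chain of contexts, and a single non-monotone context, exclusive or, makes such chains P-complete.

Our hardness proof resembles the latter construction, with a number in place of the word. The non-monotone context is the Wheatstone bridge, which computes $x\mapsto|x-c|$ and can be nested without crossings. Graphs of treewidth two contain no such bridge [5]. We prove that their contexts have only polynomially many corners, which is what tree contraction needs.

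Two ingredients of the hardness proof are old. Nested bridges go back to the exponential examples of Zadeh [20], and Disser and Skutella [3] used them to make the successive-shortest-path and network-simplex algorithms enumerate subset sums. Those results concern particular algorithms rather than the problem itself. The encoding of a circuit in the digits of numbers follows Helmbold and Mayr [11] and Karloff and Ruzzo [13].

Our results provide (i) the P-completeness of planar minimum-cost flow, (ii) the exact treewidth at which the problem ceases to be in NC, assuming NC ≠ P, and (iii) the P-completeness of two-dimensional optimal transport.

## 2 Preliminaries

**Flows:** A ***network*** is a directed multigraph with integer bounds $\ell_e\le u_e$ and an integer cost $w_e$ on every arc $e$, and an integer supply $b(v)$ at every vertex $v$. All numbers are in binary. A ***flow*** is a real vector $f$ with $\ell\le f\le u$ such that outflow minus inflow equals $b(v)$ at every $v$. Its cost is $\sum_e w_ef_e$. Subtracting $\ell$ from $f$ and adjusting the supplies makes all lower bounds zero. Planarity, treewidth and pathwidth refer to the underlying undirected graph.

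**Definition 1.** The ***minimum-cost flow problem*** (MCF) is to determine, given a network and an integer $K$, whether some flow has cost at most $K$.

**Theorem 2 ([6]).** *MCF is in P.*

We also use the standard fact that flow polytopes, including transportation polytopes, have integral vertices.

**Series-Parallel Networks:** A ***series-parallel network*** has two terminals, a source and a sink. It is a single arc from source to sink, or the series or parallel composition of two such networks. Its ***decomposition tree*** records these compositions. A flow of ***value*** $x$ has supply $x$ at the source, $-x$ at the sink and zero elsewhere. Up to the directions of its arcs, every loopless 2-connected multigraph of treewidth at most two is series-parallel [5]. A decomposition tree can be found in NC [7].

**Circuits:** The ***circuit value problem*** (CVP) asks for the output of a Boolean circuit. It is P-complete for topologically ordered circuits of binary NAND gates, where each input of a gate is an earlier gate or a constant [9]. All our reductions are logspace many-one reductions. Iterated addition and multiplication of binary numbers are computable in logarithmic space.

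**Tree Contraction:** A ***context*** is a subtree of an expression tree in which one subtree is replaced by a hole. Tree contraction [14] evaluates a binary expression tree with $n$ leaves in $O(\log n)$ parallel rounds, which can be scheduled in NC. Each round performs, in parallel, operations of three kinds:

- build the context from a node to one child, given the value of the other child;
- compose two adjacent contexts;
- apply a context to the value of its hole.

## 3 Reduction from CVP to planar minimum-cost flow

Given a circuit, we build a planar network and a bound $K$ such that the circuit outputs 1 if and only if some flow costs at most $K$. We first turn the circuit into a chain of maps $x\mapsto|x-c|$, which we call ***folds***.

Append a gate whose two inputs are both the output of the circuit, and number the gates $1,\dots,N$. Let $g_i$ be the value of gate $i$. Let $g'_i$ be 1 if its two inputs are equal, and 0 otherwise. Checking the three cases shows that
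$$(\text{sum of the inputs of gate } i)+2g_i+g'_i=3. \tag{1}$$
We give each gate one block of a number, namely one octal digit. Let $\kappa_i$ count the inputs of gate $i$ that are the constant 1, and let $n_{ij}$ count the inputs of gate $j$ that are wired to gate $i$. Put
$$a_{2i-1}=2\cdot 8^{N-i}+\sum_{j>i}n_{ij}8^{N-j},\qquad a_{2i}=8^{N-i},\qquad R=\sum_i(3-\kappa_i)8^{N-i}.$$
Let $m=2N-1$, let $c_k=a_k$ for $k<m$, and let $c_m=1$. Finally, define
$$x^*_0=\Big|2R-\sum_{k=1}^{2N}a_k\Big|,\qquad x^*_k=|x^*_{k-1}-c_k|\quad(1\le k\le m).$$

For example, take the one-gate circuit NAND(1,0). Then $N=2$, $a=(18,8,2,1)$ and $R=19$, and the folds give $9,9,1,0$. For NAND(1,1) we have $R=11$, and the folds give $7,11,3,2$.

**Lemma 3.** *If the circuit outputs 1 then $x^*_{m-1}=1$ and $x^*_m=0$. Otherwise, $x^*_{m-1}=3$ and $x^*_m=2$. The numbers $x_0^*,c_1,\dots,c_m$ can be computed in logarithmic space.*

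Lemma 3 is a variant of the results of [11,13]. We prove it in Appendix A because we need this exact form.

Next, we relax the folds to inequalities. A ***chain program*** has integer offsets $c_1,\dots,c_m$, integer weights $\omega_0,\dots,\omega_m$, and two intervals $I,J$ with integer endpoints. Its objective is $\sum_k\omega_kx_k$ and its constraints are
$$x_0\in I,\qquad x_m\in J,\qquad x_k\ge|x_{k-1}-c_k|\quad(1\le k\le m).$$

Each inequality can be enforced by a bridge. In the figure below, suppose that a net amount $y$, of either sign, must pass from $s_{k-1}$ to $t_{k-1}$ through the middle. Then at least $|y|$ units must leave $s_k$.

```
              s_{k-1}
           ↗     :     ↘
      s_k   lower layers   t_k
           ↘     :     ↗
              t_{k-1}
```

Formally, given a chain program and an integer $U$, the network has vertices $s_k,t_k$ for $0\le k\le m$ and is constructed as follows.

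- For $1\le k\le m$, ***layer*** $k$ consists of the arcs $s_k\to s_{k-1}$ and $s_k\to t_{k-1}$, of cost $\omega_k$, and the arcs $s_{k-1}\to t_k$ and $t_{k-1}\to t_k$, of cost 0. All four have bounds $[0,U]$.
- The arc $s_0\to t_0$ has bounds $I$ and cost $\omega_0$. The arc $t_m\to s_m$ has bounds $J$ and cost 0.
- The supplies are $b(s_{k-1})=c_k$ and $b(t_{k-1})=-c_k$ for $1\le k\le m$, and $b(s_m)=b(t_m)=0$.

**Lemma 4.** *The network is planar and has pathwidth at most three. Every flow yields a feasible point of the chain program whose objective equals the cost of the flow. Every feasible point with $x_1,\dots,x_m\le U$ arises in this way.*

Rapidly decreasing weights force every inequality to be tight at the optimum. This is not yet a reduction to MCF, because the optimal cost depends on all the gate values and so we cannot write down a threshold. We therefore add the dual program, whose optimum cancels the unknown part. The dual turns out to be a chain program as well, with offsets and weights interchanged.

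Put $\lambda_0=0$ and $\lambda_k=2^{m-k}$ for $1\le k\le m$. Put $U=2^m+x^*_0+\sum_kc_k$ and $K=\sum_{k=1}^mc_k\lambda_{k-1}$. The two programs are as follows.

- **(A)** The variables are $x_0,\dots,x_m$ and the offsets are $c_1,\dots,c_m$. We require $x_0=x_0^*$ and $x_m\in[0,U]$. The objective is $A(x)=x_m+\sum_{k=1}^m\lambda_kx_k$.
- **(B)** The variables are $p_0,\dots,p_m$ and the offsets are $\lambda_0,\dots,\lambda_{m-1}$. We require $p_0\in[-U,U]$ and $p_m=1$. The objective is $B(p)=\sum_{k=1}^mc_kp_{k-1}-x_0^*p_0$.

**Lemma 5.** *The point $x^*$ is feasible for (A), and some $p^*$ is feasible for (B), such that all their entries are at most $U$ and $A(x^*)+B(p^*)=K+x^*_m$. Conversely, if feasible points $x,p$ satisfy $A(x)+B(p)\le K$, then $x_m^*=0$.*

Take the disjoint union of the networks for (A) and (B). By Lemmas 4 and 5, it always has a flow, and it has one of cost at most $K$ exactly when $x^*_m=0$. By Lemma 3, this happens exactly when the circuit outputs 1. The construction takes logarithmic space. Together with Theorem 2, this gives:

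**Theorem 6.** *MCF is P-complete on planar networks of pathwidth, and hence treewidth, at most three.*

Thus, the restriction to small numbers in [18] cannot be removed, and the algorithms of [10,12] cannot be extended to handle costs, unless NC = P.

The same folds apply to Markov decision processes, whose P-completeness on general graphs was shown in [17]. At state $s_k$, let the controller choose between $s_{k-1}$ and $t_{k-1}$. At state $t_k$, let a fair coin choose between them. Entering $s_{k-1}$ earns $-c_k/2^{k-1}$, and the terminal states $s_0$ and $t_0$ pay $x^*_0$ and 0, respectively.

Write $S_k$ and $T_k$ for the optimal expected total rewards from $s_k$ and $t_k$. They are the maximum and the average of $S_{k-1}-c_k/2^{k-1}$ and $T_{k-1}$. Hence $S_k-T_k=x_k^*/2^k$ by induction. So moving from $s_m$ to $t_{m-1}$ is optimal exactly when $x^*_{m-1}\le1$. Backward induction gives membership in P, and we obtain:

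**Corollary 7.** *Deciding whether an action is optimal is P-complete for acyclic Markov decision processes whose transition graphs are planar and of pathwidth at most three.*

## 4 Series-parallel minimum-cost flow is efficiently parallelisable

We now show that tree contraction solves MCF on networks of treewidth at most two. We start with three normalisations, all in NC.

First, make all lower bounds zero. Number the arcs $0,\dots,n-1$, put $D=2+\max_eu_e$, and replace the cost $w_e$ by $D^nw_e+D^e$. Every cycle now has nonzero cost, where arcs traversed backwards count negatively. Moreover, the $n$ lowest base-$D$ digits of the new optimum spell out an integral optimal flow of the original network. So it suffices to compute the new optimum.

Second, if the supplies of some connected component do not sum to zero, there is no flow. Otherwise, route the supplies along a spanning forest, ignoring the bounds, and subtract this routing from the bounds. All supplies become zero and the cost changes by a known amount. The problem now splits over the blocks of the graph, and blocks consisting of one arc are trivial.

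Third, find a decomposition tree for each remaining block. Reverse arcs where necessary, negating their bounds and costs, so that the block is a series-parallel network. It remains to find its cheapest flow of value zero.

For a node $v$ of the tree, let $N_v$ be its subnetwork. Let $F_v(x)$ be the least cost of a flow of value $x$ in $N_v$, or $\infty$ if there is none. Put $B_v=\sum_{e\in N_v}\max(|\ell_e|,|u_e|)$.

For a descendant $h$ of $v$, the ***context*** $(v,h)$ is $N_v$ with $N_h$ replaced by a single arc, the ***hole***, of cost zero and bounds $[-B_h,B_h]$. Let $F_{v,h}(x,x')$ be the least cost of a flow of value $x$ in this context that sends $x'$ along the hole. Every flow in $N_v$ or in $(v,h)$ has value at most $B_v$ in absolute terms. Hence the three operations of tree contraction take the following form.

- Suppose that $v$ has children $h$ and $h'$, and that $|x'|\le B_h$. If $v$ is a parallel node, then $F_{v,h}(x,x')=F_{h'}(x-x')$. If $v$ is a series node, then $F_{v,h}(x,x')=F_{h'}(x)$ for $x=x'$. All other values are $\infty$.
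- If $v'$ lies between $v$ and $h$, then $F_{v,h}(x,x'')=\min_{x'}\big(F_{v,v'}(x,x')+F_{v',h}(x',x'')\big)$.
- $F_v(x)=\min_{x'}\big(F_{v,h}(x,x')+F_h(x')\big)$.

All these functions are convex and piecewise linear, with bounded domains. We represent each by its ***corners***, the vertices of its epigraph.

A priori, the number of corners could multiply with every composition. The reason it does not is that the difference of two optimal flows contains no cycle. Along the path from $v$ to $h$, this leaves the difference almost no room to change sign, so few patterns of tight bounds can occur.

**Lemma 8.** *In a block with $n$ arcs, every $F_v$ and every $F_{v,h}$ has at most $4(n+1)^8$ corners. Their coordinates are integers of polynomial length.*

**Lemma 9.** *Each of the three operations can be performed on lists of corners in NC.*

Tree contraction takes $O(\log n)$ rounds. By Lemma 8, all intermediate lists have polynomial size, and by Lemma 9 each round is in NC. Evaluating the function of the root at zero gives the optimum of the block. Therefore,

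**Theorem 10.** *On networks of treewidth at most two, MCF is in NC. An optimal flow can also be found in NC.*

A fast sequential algorithm for series-parallel networks appeared in [1]. We know of no earlier NC algorithm for arbitrary bounds and costs.

## 5 Optimal transport

An instance of ***plane transport*** consists of red and blue points in $\mathbb Z^2$ with nonnegative integer masses, where both colours have the same total mass. A ***plan*** moves the red mass onto the blue mass. Moving one unit from $y$ to $y'$ costs $\|y-y'\|_p^q$, for fixed $1\le p\le\infty$ and $q\in\{1,2\}$. The question is whether some plan costs at most a given integer. The case $q=1$ is the earth mover's distance, and $p=q=2$ is the squared Wasserstein distance.

We first draw the network of Lemma 4 in the grid. Let $Q_k$ be the boundary of the square $[-k-1,k+1]^2$. Assign the horizontal axis to even $k$ and the vertical axis to odd $k$. Stretch $s_k$ into the unit segment on the positive half of its axis, between distances $k+1$ and $k+2$ from the origin. Stretch $t_k$ into the opposite segment.

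For $1\le k\le m$, the segments of $s_{k-1},t_{k-1},s_k,t_k$ cut $Q_k$ into four paths. These carry the four arcs of layer $k$. The arc $s_0\to t_0$ runs through the origin, and $t_m\to s_m$ runs along one half of $Q_{m+1}$.

Each path receives the bounds of its arc on all its unit edges, and the cost on just one of them. Each stretched vertex becomes an arc of cost zero, with its supply at one end. Its bounds are plus and minus the sum of the absolute values of all original bounds and supplies, so they never bind.

Drawing the networks for (A) and (B) side by side, we find that MCF is P-hard on feasible networks whose arcs are distinct unit edges of $\mathbb Z^2$.

Take such a network and make its lower bounds zero. Put $M=\sum_eu_e$, which is positive for our networks, and put $1/\varepsilon=12M(1+\max_e|w_e|)$. We place points as follows.

- For each vertex $v$, a red point at $2v$, of mass $b(v)+\sum_{e\text{ into }v}u_e$.
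- For each arc $e$ from $v$ to $v'$, a blue point at $v+v'+\varepsilon w_e(v'-v)$, of mass $u_e$.

**Lemma 11.** *These points form a transport instance with rational coordinates. If the cheapest flow costs $C$, then the cheapest plan costs $\sum_eu_e(1-\varepsilon w_e)^q+2q\varepsilon C$.*

Scaling by $1/\varepsilon$ makes the coordinates and the resulting threshold integral. When all unit costs are integers, plane transport is an instance of MCF and so lies in P. Hence:

**Theorem 12.** *Plane transport is P-hard for all $p$ and $q$ as above. It is P-complete for the $\ell_1$, $\ell_\infty$ and squared Euclidean costs.*

On the line, by contrast, an optimal plan matches the masses in sorted order and is found in NC by prefix sums.

## 6 Conclusion

We have determined the parallel complexity of planar minimum-cost flow, and located the point on the treewidth scale at which it becomes P-complete. Some questions remain. Our reduction uses exponentially large costs together with exponentially large supplies and capacities, while [18] requires all of them to be small. What happens when only the costs, or only the capacities and supplies, are large? Furthermore, is MCF in NC on every minor-closed class that excludes a long chain of nested bridges?

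## References

1. H. Booth and R. E. Tarjan. Finding the minimum-cost maximum flow in a series-parallel network. *J. Algorithms* 15, 1993.
2. D. Bundala and J. Ouaknine. On the complexity of temporal-logic path checking. *ICALP*, 2014.
3. Y. Disser and M. Skutella. The simplex algorithm is NP-mighty. *SODA*, 2015.
4. S. Dong, Y. Gao, G. Goranci, Y. T. Lee, R. Peng, S. Sachdeva and G. Ye. Nested dissection meets IPMs: planar min-cost flow in nearly-linear time. arXiv:2205.01562, 2022.
5. R. J. Duffin. Topology of series-parallel networks. *J. Math. Anal. Appl.* 10, 1965.
6. J. Edmonds and R. M. Karp. Theoretical improvements in algorithmic efficiency for network flow problems. *J. ACM* 19, 1972.
7. D. Eppstein. Parallel recognition of series-parallel graphs. *Inf. Comput.* 98, 1992.
8. L. M. Goldschlager, R. A. Shaw and J. Staples. The maximum flow problem is log space complete for P. *Theor. Comput. Sci.* 21, 1982.
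9. R. Greenlaw, H. J. Hoover and W. L. Ruzzo. *Limits to Parallel Computation*. Oxford University Press, 1995.
10. T. Hagerup, J. Katajainen, N. Nishimura and P. Ragde. Characterizing multiterminal flow networks and computing flows in networks of small treewidth. *J. Comput. Syst. Sci.* 57, 1998.
11. D. Helmbold and E. W. Mayr. Fast scheduling algorithms on parallel computers. *Advances in Computing Research* 4, 1987.
12. D. B. Johnson. Parallel algorithms for minimum cuts and maximum flows in planar networks. *J. ACM* 34, 1987.
13. H. J. Karloff and W. L. Ruzzo. The iterated mod problem. *Inf. Comput.* 80, 1989.
14. R. M. Karp and V. Ramachandran. Parallel algorithms for shared-memory machines. *Handbook of Theoretical Computer Science A*, 1990.
15. L. Kuhtz and B. Finkbeiner. LTL path checking is efficiently parallelizable. *ICALP*, 2009.
16. G. L. Miller and J. Naor. Flow in planar graphs with multiple sources and sinks. *SIAM J. Comput.* 24, 1995.
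17. C. H. Papadimitriou and J. N. Tsitsiklis. The complexity of Markov decision processes. *Math. Oper. Res.* 12, 1987.
18. P. Sankowski. NC algorithms for weighted planar perfect matching and related problems. *ICALP*, 2018. arXiv:1709.07869.
19. N. Sauer. On the density of families of sets. *J. Combin. Theory A* 13, 1972.
20. N. Zadeh. A bad network problem for the simplex method and other minimum cost flow algorithms. *Math. Programming* 5, 1973.

## A Proof of Lemma 3

Let $(z_1,\dots,z_{2N})=(g_1,g_1',\dots,g_N,g_N')$. Multiplying (1) by $8^{N-i}$ and summing over $i$ gives $\sum_kz_ka_k=R$.

We claim that $a_k>\sum_{j>k}a_j$ for every $k$. The coefficients of any one power of 8 in $a_1,\dots,a_{2N}$ sum to at most 5. Hence
$$\sum_{k>2i}a_k\le5\sum_{j>i}8^{N-j}<8^{N-i}=a_{2i}.$$
Since $a_{2i-1}\ge2a_{2i}$, the claim follows.

Put $\epsilon_k=2z_k-1$ and $y_k=\sum_{j>k}\epsilon_ja_j$. Then $y_0=2R-\sum_ka_k$. By the claim, $y_{k-1}$ has sign $\epsilon_k$. So $\epsilon_ky_k=|y_{k-1}|-a_k$, and hence $|y_k|=\big||y_{k-1}|-a_k\big|$. By induction, $x_k^*=|y_k|$ for all $k<m$.

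The last gate has equal inputs, so $g'_N=1$ and $y_{m-1}=2(2g_N-1)+1$. If the circuit outputs 1, then $g_N=0$ and $x^*_{m-1}=1$. Otherwise $g_N=1$ and $x^*_{m-1}=3$. The last fold, with $c_m=1$, gives 0 and 2, respectively.

The numbers $x_0^*$ and $c_k$ are obtained by sums and differences of numbers read directly off the circuit, so logarithmic space suffices. ∎

## B Proof of Lemma 4

**Planarity and pathwidth.** Place $s_k$ and $t_k$ opposite each other at distance $k+1$ from the origin, on the horizontal axis for even $k$ and on the vertical axis for odd $k$. Layer $k$ is then a rhombus. It encloses layer $k-1$ and meets it only in $s_{k-1}$ and $t_{k-1}$. Draw $s_0\to t_0$ through the origin and $t_m\to s_m$ around the outside. The bags $\{s_{k-1},t_{k-1},s_k,t_k\}$ form a path decomposition of width three.

**From flows to points.** Let $\alpha_k,\beta_k,\gamma_k,\delta_k$ be the flows on $s_k\to s_{k-1}$, $s_k\to t_{k-1}$, $s_{k-1}\to t_k$ and $t_{k-1}\to t_k$, respectively. Let $x_0$ be the flow on $s_0\to t_0$, and put $x_k=\alpha_k+\beta_k$ for $k\ge1$.

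The vertices with index below $k$ have total supply zero, so $\gamma_k+\delta_k=x_k$. Thus both $\alpha_k$ and $\gamma_k$ lie in $[0,x_k]$. Conservation at $s_{k-1}$ reads $x_{k-1}+\gamma_k-\alpha_k=c_k$. Hence
$$|x_{k-1}-c_k|=|\alpha_k-\gamma_k|\le x_k.$$
Conservation at $s_m$ shows that $t_m\to s_m$ carries $x_m$, so $x_m\in J$. Also $x_0\in I$, and the cost of the flow is $\sum_k\omega_kx_k$.

**From points to flows.** Given $x$, put $y=x_{k-1}-c_k$ and
$$\alpha_k=\max(y,0),\quad\gamma_k=\max(-y,0),\quad\beta_k=x_k-\alpha_k,\quad\delta_k=x_k-\gamma_k.$$
All four lie in $[0,x_k]\subseteq[0,U]$. Send $x_0$ along $s_0\to t_0$ and $x_m$ along $t_m\to s_m$. The net outflow is $x_{k-1}+\gamma_k-\alpha_k=c_k$ at $s_{k-1}$, and $\delta_k-\beta_k-x_{k-1}=-c_k$ at $t_{k-1}$. It is zero at $s_m$ and $t_m$. ∎

## C Proof of Lemma 5

For feasible $x$ and $p$, define
$$\Gamma(x,p)=\sum_{k=1}^m\Big(p_kx_k-(p_{k-1}-\lambda_{k-1})(x_{k-1}-c_k)\Big).$$
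Every term is nonnegative, since $p_k\ge|p_{k-1}-\lambda_{k-1}|$ and $x_k\ge|x_{k-1}-c_k|$. The products $p_kx_k$ telescope. Using $x_0=x_0^*$, $\lambda_0=0$ and $p_m=\lambda_m=1$, we obtain
$$A(x)+B(p)-K=x_m+\Gamma(x,p). \tag{2}$$

The point $x^*$ is feasible, and its entries are at most $\max(x_0^*,c_1,\dots,c_m)\le U$. Choose signs $\sigma_k\in\{1,-1\}$ with $x^*_k=\sigma_k(x^*_{k-1}-c_k)$. Define
$$p^*_m=1,\qquad p^*_{k-1}=\lambda_{k-1}+\sigma_kp^*_k.$$
Since $\lambda_{k-1}=2\lambda_k$ for $k\ge2$, downward induction gives $1\le p_k^*\le2\lambda_k-1$ for $1\le k\le m$. Also $|p_0^*|=p_1^*$. Hence $p^*$ is feasible and its entries are at most $U$. For every feasible $x$,
$$\Gamma(x,p^*)=\sum_{k=1}^mp_k^*\big(x_k-\sigma_k(x_{k-1}-c_k)\big). \tag{3}$$
In particular $\Gamma(x^*,p^*)=0$, and (2) gives the first claim.

Now suppose that $A(x)+B(p)\le K$. By (2), $x_m=0$ and $\Gamma(x,p)=0$. Also by (2), $\Gamma$ is a function of $x$ plus a function of $p$. Hence
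$$\Gamma(x,p^*)+\Gamma(x^*,p)=\Gamma(x,p)+\Gamma(x^*,p^*)=0,$$
and so $\Gamma(x,p^*)=0$. Every term of (3) therefore vanishes. As $p_k^*>0$, we get $x_k=\sigma_k(x_{k-1}-c_k)$ for all $k$. By induction $x=x^*$, and thus $x^*_m=x_m=0$. ∎

## D Proof of Lemma 8

Fix a context $(v,h)$. Call a flow in it *optimal* if it is cheapest among the flows with the same value and the same amount on the hole. Let $f$ and $f'$ be optimal flows, possibly for different values and amounts, and put $d=f'-f$. A *$d$-walk* avoids the hole and uses only arcs with $d_e\ne0$, forwards if $d_e>0$ and backwards if $d_e<0$.

**There is no closed $d$-walk.** Otherwise there is a cycle that is a $d$-walk. Let $\chi$ be its signed incidence vector. For small $\theta>0$, both $f+\theta\chi$ and $f'-\theta\chi$ respect the bounds, and they have the same value and amount on the hole as $f$ and $f'$, respectively. The cycle has nonzero cost, so one of them is an improvement, a contradiction.

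In particular, the optimal flow for a given value and amount is unique, since a nonzero circulation contains such a cycle.

**Signs in a subnetwork.** Let $H$ be a subnetwork of the decomposition that does not contain the hole. Write $d(H)$ for the value of $d$ in $H$. If $d(H)>0$, then $H$ contains a $d$-walk from its source to its sink. If $d(H)<0$, it contains one in the other direction.

We claim that every nonzero $d_e$ in $H$ has the sign of $d(H)$. This is clear for a single arc. In a series composition, both parts have value $d(H)$. In a parallel composition, the two values sum to $d(H)$. They cannot have opposite signs, as this would give a closed $d$-walk. The claim follows by induction.

**Signs along the path to the hole.** Let $v=v_0,v_1,\dots,v_k=h$ be the path in the tree, and let $H_j$ be the subnetwork of the sibling of $v_j$. Call $H_j$ *series* or *parallel* according to the type of $v_{j-1}$. Let $z_j$ be the value of $d$ in the part of the context at $v_j$. Then

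- $d(H_j)=z_{j-1}=z_j$ if $H_j$ is series;
- $d(H_j)=z_{j-1}-z_j$ if $H_j$ is parallel.

A *valley* is a stretch $z_{i-1}>z_i=\dots=z_{j-1}<z_j$, and its height is $z_i$. A *peak* is defined with the inequalities reversed.

Suppose that a valley has negative height. Both $H_i$ and $H_j$ are parallel, with $d(H_i)>0>d(H_j)$. So $H_i$ contains a $d$-walk from the source to the sink of $N_{v_i}$, and $H_j$ contains one from the sink to the source of $N_{v_{j-1}}$. For $i<l<j$, a parallel $H_l$ leaves the terminals unchanged. A series $H_l$ has $d(H_l)=z_i<0$, so it contains a $d$-walk from its sink to its source. These walks join into a closed $d$-walk, which is impossible.

Thus every valley has height at least zero. Symmetrically, every peak has height at most zero.

It follows that no three siblings $H_i,H_j,H_l$ of the same type, with $i<j<l$, have values of signs $+,-,+$:

- If they are series, then $z_i>0>z_j$ and $z_l>0$. The minimum of $z_i,\dots,z_l$ lies in a valley of negative height.
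- If they are parallel, then $z$ falls at step $i$, rises at step $j$ and falls at step $l$. The minimum of $z_i,\dots,z_{j-1}$ lies in a valley, so $z_j>z_{j-1}\ge0$. The maximum of $z_j,\dots,z_{l-1}$ then lies in a peak of positive height.

**Counting.** Order the arcs by the index of the sibling that contains them. Fix a type (series or parallel) and a side (lower or upper). To each optimal flow associate the set of arcs, in siblings of that type, that are at their bound on that side.

Suppose that these sets shatter three arcs $e_1<e_2<e_3$, that is, cut out all eight subsets of them. Take optimal flows that cut out $\{e_1,e_3\}$ and $\{e_2\}$. Their difference, taken in the appropriate order, has signs $+,-,+$ on the three arcs. By the claim on subnetworks, the arcs lie in three distinct siblings whose values have these signs. We have just excluded this.

Sauer's lemma [19] states that a family of subsets of an $n$-element set that shatters no three elements has at most $1+n+\binom n2\le(n+1)^2$ members. There are four choices of type and side, and at most four possibilities for the bounds that are tight on the hole. So optimal flows exhibit at most $4(n+1)^8$ patterns of tight bounds.

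Let $\Pi$ be the polytope of all flows in the context, of any value. A corner of $F_{v,h}$ is the unique minimiser of some linear functional over the epigraph. The flows that map to it therefore form a face of $\Pi$. They are all optimal for the same value and amount, so this face is a single vertex.

Distinct vertices of $\Pi$ have distinct patterns of tight bounds, which gives the count. The vertices are integral and lie within the bounds, which gives the claim on coordinates.

For $F_v$ there is no hole, and the claim on subnetworks applies to $H=N_v$. So $d$ never has two entries of opposite signs, and the same counting applies. ∎

## E Proof of Lemma 9

In fixed dimension, one can pass between the vertices and the defining inequalities of a pointed polyhedron by brute force. One tries all subsets of bounded size in parallel, solves a linear system of constant size for each, and tests the result against the whole list. Lower-dimensional polyhedra are treated within their affine hulls. These steps need only a constant number of rounds of arithmetic and comparisons, so they are in NC.

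Consider the composition of two contexts. Compute inequalities for the two epigraphs and form the polyhedron
$$\{(x,x',x'',y_1,y_2)\;:\;y_1\ge F_{v,v'}(x,x'),\ y_2\ge F_{v',h}(x',x'')\}.$$
Its image under the map to $(x,x'',y_1+y_2)$ is the epigraph of $F_{v,h}$. The polyhedron is pointed, so every corner is the image of one of its vertices.

List these images and remove duplicates. Then discard each point that lies on or above the convex hull of the others. By Carathéodory's theorem, it suffices to try subsets of at most four other points. What remains is the list of corners, which is empty if the function is everywhere infinite.

The other two operations are handled in the same way, with fewer variables. ∎

## F Proof of Lemma 11

Call a red and a blue point *incident* if they come from a vertex and an arc at that vertex.

Consider a plan that uses only incident pairs. For each arc $e$ from $v$ to $v'$, it sends some $f_e\in[0,u_e]$ from $2v$ and the remaining $u_e-f_e$ from $2v'$. The red point at $2v$ ships exactly its mass if and only if
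$$\sum_{e\text{ out of }v}f_e+\sum_{e\text{ into }v}(u_e-f_e)=b(v)+\sum_{e\text{ into }v}u_e,$$
which is conservation at $v$. So these plans correspond exactly to flows. Since a flow exists, the red masses are nonnegative and sum to $M$, as do the blue masses.

In every $\ell_p$ norm, the blue point of $e$ is at distance $1+\varepsilon w_e$ from $2v$ and $1-\varepsilon w_e$ from $2v'$. For $q\in\{1,2\}$ we have $(1+t)^q-(1-t)^q=2qt$. Hence the plan corresponding to $f$ costs
$$\sum_eu_e(1-\varepsilon w_e)^q+2q\varepsilon\sum_ew_ef_e.$$

It remains to show that other plans do not help. Put $\eta=1/(12M)$, so that $\varepsilon|w_e|\le\eta$ for all $e$. An incident pair has unit cost between $1-2\eta$ and $1+3\eta$. Any other red-blue pair differs by at least $2-\eta$ in some coordinate, so its unit cost is at least $3/2$.

Some optimal plan is integral. If it used a non-incident pair, it would cost at least
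$$(M-1)(1-2\eta)+\tfrac32\;\ge\;M-2\eta M+\tfrac12\;>\;M(1+3\eta).$$
This exceeds the cost of every plan on incident pairs, a contradiction. ∎
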